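# Response Time and Onset of Coherent Oscillations in Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously which rewired ring networks answer a localized stimulus quickly and with coherent oscillations. The neurons are refractory threshold units that need $r\ge2$ active synapses to fire. For $N$ neurons with mean degree $k$ and rewiring probability $p$, the two properties appear at different thresholds. The response accelerates at $p\sim k^{-1}(k^{r-1}N)^{-1/R}$, where $R=r(r+1)/2$, and we obtain the limit distribution of the response time, including its constant. Macroscopic oscillations appear at $p\sim k^{-1-1/r}$, and the response disappears at $1-p\sim1/k$. For weak synapses, $r=\theta k$, we compute the response time in closed form and the amplitude up to an explicit factor. Short paths and high clustering together guarantee neither property. A polynomial lower bound on the response time also holds for weakly coupled Hodgkin-Huxley neurons.

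---

Lago-Fernández, Huerta, Corbacho and Sigüenza [1] simulated 797 Hodgkin-Huxley neurons on the networks of Watts and Strogatz [2]. Their motivation was the locust antennal lobe, where an odour quickly elicits an oscillating field potential [3]. They found a fast response together with coherent oscillations only at intermediate rewiring, and they identified this range with the small-world regime. A simulation at one size leaves open where the range begins and ends, how fast the response is, and whether the two properties have a common origin.

Collective oscillations in excitable small-world networks have since been studied by simulation and by approximate theories [4–6]. Rigorous work concerns threshold contagion, or bootstrap percolation [7–11]. Polynomial lower bounds on the spreading time are known for two-dimensional lattices with uniform shortcuts [8,9], and Ref. [9] observes that $r(r+1)/2$ shortcuts suffice to start a new front. For a ring with $k=4$, added shortcuts and $r=2$, Eckles *et al.* [10] proved the upper bound $2N^{2/3}(\log\log N)^2$. Taylor *et al.* [12] located the fractional thresholds below which fronts advance and new clusters appear. To our knowledge, none of these works gives a limit law for the time or a proved threshold for oscillations.

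In the present work we obtain both, for every $r\ge2$. For the response time we replace the bound of Ref. [10] by an exact asymptotic distribution. The price of complete proofs is a simpler neuron than that of Ref. [1]. We indicate at the end which conclusions carry over.

The model is an excitable automaton of Greenberg-Hastings type [13] with slow, saturating synapses. Time is discrete, and $V_i(t)=1$ if neuron $i$ fires at time $t$, while $V_i(t)=0$ otherwise. Each edge carries a synapse in each direction. A synapse is open at time $t$ if its source fired at one of the times $t-\tau+1,\dots,t$. After a spike a neuron is refractory for $P-1$ steps, where $P$ is fixed and $\tau\ge P$. A neuron that is not refractory fires at $t+1$ if it is stimulated or has at least $r$ open synapses at $t$. A block of $K+1$ consecutive neurons, with $K=k/2$, is stimulated permanently and first fires at $t=0$.

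We say that $i$ is *recruited* at its first firing time $t_i$. By induction on time, the outgoing synapses of a recruited neuron stay open and it fires exactly at $t_i,t_i+P,\dots$. The set $A_t$ of recruited neurons therefore grows by adding all neurons with at least $r$ edges into it.

The connectivity starts from a ring in which neurons at distance at most $K$ are joined. Each lattice edge is kept with probability $q$, and each pair of neurons receives a shortcut with probability $c/N$, all independently. Parallel edges count separately. The *rewired ring* has $q=1-p$ and $c=pk$. It is the version of the construction of Ref. [2] in which both ends of an edge move. The case $q=1$ is a ring with added shortcuts.

The response time is $T=\max_i t_i$. As in Ref. [1], we measure coherence by the temporal variance $\sigma^2$ of the average activity $N^{-1}\sum_iV_i(t)$, taken here after the transient. If all neurons are recruited and a fraction $\rho_\phi$ has $t_i\equiv\phi \pmod P$, then

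$$\sigma^2=\frac1P\sum_{\phi}\Big(\rho_\phi-\frac1P\Big)^2 .\tag{1}$$

Limits are taken as $N\to\infty$, $a\ll b$ means $a/b\to0$, and "whp" means with probability tending to one. Constants may depend on $P$, and on $r$ when $r$ is fixed.

We use two lemmas. The first is the exploration argument of Ref. [14], also used in Ref. [11]. Let $d_i(A)$ count the kept lattice edges from $i$ to $A$. For each $i$, let $h_i(m)$ be the sum of the first $m$ terms of an independent sequence of Bernoulli$(c/N)$ variables. We call $m$ the *level*.

**Lemma 1.** *The sets $A_t$ have the same law as those generated by*

$$A_{t+1}=A_t\cup\{i:\ d_i(A_t)+h_i(|A_t|)\ge r\}.\tag{2}$$

*One may also replace $d_i(A_t)$ by $g_i(n_i)$. Here $n_i$ counts the recruited neurons within distance $K$ of $i$, and the $g_i$ are independent partial sums of Bernoulli$(q)$ variables.*

*Proof.* List the neurons in order of recruitment, breaking ties by label. When the $m$th is listed, reveal its shortcuts to the unrecruited neurons. These pairs have not yet influenced the process, so their indicators are fresh independent variables. Use them as the $m$th terms of the $h_i$. Lattice edges can be revealed in the same way. ∎

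We first take $r$ fixed and assume:

(A) $K\ge r\ge2$, both $k$ and $c$ are at most $N^{o(1)}$, and either $q=1$, or $q$ is bounded away from zero and $k\gg\ln N$.

Put $v=K-r+1$, and call $K+1$ consecutive neurons a *window*.

**Lemma 2.** *Under (A), whp the following hold. (a) Every recruited interval of at least $K$ neurons gains at least $v'=(1-o(1))v$ neurons at each end per step. (b) Two steps after $r$ neurons of a window are recruited, the whole window is recruited.*

*Proof.* Both are immediate for $q=1$. Otherwise choose $\ln N\ll w\ll K$. By Chernoff's bound, whp every neuron keeps at least $r$ of its $w$ longest lattice edges on each side. This gives (a) with $v'=K-w$.

For (b), fix an $r$-set $U$ and another neuron $i$ in a window. Each remaining neuron of the window is joined to all of $U\cup\{i\}$ with probability $q^{r+1}$, independently. Fewer than $r$ are so joined with probability $e^{-\Omega(K)}$. There are at most $N(K+1)^{r+1}$ choices, so a union bound applies. ∎

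We can now compute the response time. With $R=r(r+1)/2$, define

$$\kappa=\frac{r!\binom K{r-1}q^{r(r-1)/2}}{1!\,2!\cdots r!},\qquad \lambda_*=(\kappa N)^{-1/R},\qquad m_*=\frac{N\lambda_*}{c},\qquad T_*=\frac{m_*}{2v}.\tag{3}$$

Under (A) we have $\lambda_*=N^{-1/R+o(1)}$ and $m_*\ge N^{2/3-o(1)}$.

**Theorem 1.** *Assume (A). If $c\ll\lambda_*$, then $2vT/N\to1$ in probability. If $c\gg\lambda_*$, then $T/T_*$ converges in distribution to*

$$W=\int_0^\infty\frac{dy}{1+\Pi(y^R)}=\sum_{j\ge1}\frac{S_j^{1/R}}{j(j+1)},\qquad \mathbb E\,W=\frac{\Gamma(1/R)}{R-1},\tag{4}$$

*where $\Pi$ is a unit-rate Poisson process with arrival times $S_j$.*

For $r=K=2$, $q=1$ and constant $c$, the setting of Ref. [10], this gives $T/N^{2/3}\to2^{-4/3}W/c$.

*Proof.* Fix a large power of two $M$. Put $\bar m=\min(Mm_*,N)$ and $\bar\lambda=c\bar m/N\le M\lambda_*$.

*Step 1: nuclei.* A *nucleus* at level $m$ is an ordered tuple $(i_1,\dots,i_r)$, pairwise joined by kept lattice edges, with $h_{i_j}(m)\ge r+1-j$ for all $j$. The ring has $N\binom K{r-1}$ cliques of size $r$. For large $m$ and small $\lambda=cm/N$ we have $\Pr[h_i(m)\ge j]\sim\lambda^j/j!$. The mean number of nuclei is thus asymptotic to $\kappa N\lambda^R=(m/m_*)^R$.

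Two distinct overlapping nuclei need at least $R+1$ shortcuts in total. The mean number of such pairs at level $\bar m$ is therefore $O(NK^{2r}\bar\lambda^{R+1})=o(1)$. Disjoint tuples are independent.

By the Chen-Stein theorem [15], such indicators are within total variation $O(b+b')$ of independent Poisson variables. Here $b$ sums the products of probabilities over overlapping pairs, and $b'$ sums the joint probabilities over distinct overlapping pairs. Both vanish. We apply this with the levels divided into finitely many ranges.

If $m_*\ll N$, it follows that the levels $m_1\le m_2\le\dots$ at which nuclei appear satisfy $(m_j/m_*)^R\to S_j$ jointly in distribution. By a first-moment bound, the distances among the nuclei present at level $\bar m$ and the stimulus are whp much larger than $m_*$. If $m_*\gg N$, whp there is no nucleus even at level $N$.

*Step 2: growth from below.* Let $b_j$ be the first time at which $|A_t|\ge m_j$, and let $b_0=0$ refer to the stimulus. By Eq. (2), nucleus $j$ is recruited by time $b_j+r$. By Lemma 2, two steps later it has filled a window, which then gains $v'$ neurons per step at each end.

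*Step 3: growth from above.* Give neuron $i$ a number $h_i(\bar m)$ of marks. Link marked neurons at distance at most $2K$, and call the components *clusters*. Whp:

1. No cluster has more than $R$ marks. Otherwise $R+1$ marks lie among $2KR+1$ consecutive neurons, which has probability at most $N[(2KR+1)\bar\lambda]^{R+1}=o(1)$.
2. Every arc of length $\ell\ge\sqrt N$ has at most $2M\lambda_*\ell$ marks, by Chernoff's bound.
3. Only $o(\bar m)$ neurons have $r$ or more marks, since their mean number is at most $N\bar\lambda^r=\bar m\,c\bar\lambda^{r-1}$.

Define growing arcs $J_j(t)$ as follows. The arc $J_0$ starts as the stimulus. For $j\ge1$, the arc $J_j$ starts at time $b_j$ as the hull of the cluster containing nucleus $j$. At each later step, widen every arc by $v$ at both ends. After each creation or widening, let the arc absorb clusters within distance $2K$ until none remains.

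An absorption adds $O(K)$ sites and at least one mark. Since $K\lambda_*\to0$, property 2 gives

$$|J_j(t)|\le(1+o(1))\,2v(t-b_j)+O(\sqrt N).$$

If $m_*\ll N$, Step 2 shows that level $\bar m$ is reached in time $O(T_*)$, so the arcs stay far apart. If $m_*\gg N$, we follow the single arc only until it covers $(1-\varepsilon)N$ sites.

We claim that, up to the first time at which $|A_t|>\bar m$, every recruited neuron outside the arcs is marked, and every cluster outside the arcs has fewer than $r$ recruited neurons. Assume this up to time $t$.

Consider an unmarked neuron outside the arcs of time $t+1$. Its lattice neighbourhood meets at most one of the arcs and outside clusters of time $t$. An arc supplies at most $K-v=r-1$ inputs, and so does a cluster. The neuron is therefore not recruited.

A cluster that is still outside at time $t+1$ has received lattice input only from its own members. Suppose $r$ of them are recruited. The $j$th needs at least $r+1-j$ shortcuts, and more if it is not joined to all its predecessors. By property 1 these neurons form a nucleus at level $|A_t|$. The cluster would then lie in an arc, a contradiction. This proves the claim.

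The first recruited member of an outside cluster has at least $r$ marks. By property 3, only $o(\bar m)$ recruited neurons lie outside the arcs. Together with Step 2 this gives, throughout the period considered,

$$|A_t|=2v\sum_{j:\,b_j\le t}(t-b_j)+o(\bar m).\tag{5}$$

For $c\ll\lambda_*$ only $j=0$ occurs, and Eq. (5) and Lemma 2(a) prove the first assertion. For $c\gg\lambda_*$, exactly $j+1$ arcs grow between levels $m_j$ and $m_{j+1}$. The time to reach level $Mm_*$, divided by $T_*$, thus converges to the integral in Eq. (4) truncated at $M$.

*Step 4: the remaining time.* Let $Y=(N/m_*)^{2/3}$, and consider $y=M,2M,4M,\dots$ up to $Y$. At level $ym_*$ we have $\lambda=y\lambda_*\le N^{-1/(3R)+o(1)}$.

The mean number of nuclei in a given window is asymptotic to $(K+1)y^R/(rN)$. The mean number of pairs is $O(K^{2r}\lambda^{R+1})$, which is negligible in comparison. By Bonferroni's inequality, the window contains a nucleus with probability at least a constant times $Ky^R/N$.

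Cut the ring into $y^2$ nearly equal arcs, each much longer than $K$. Disjoint windows are independent and $R\ge3$. Hence some arc lacks a nucleus with probability at most $y^2e^{-ay}$, where $a>0$ is a constant. The sum of these bounds over $y$ tends to zero as $M\to\infty$.

If every arc has a nucleus, Lemma 2 takes the recruited set from size $ym_*$ to size $2ym_*$ in $O(T_*/y)+O(1)$ steps. At the last value of $y$ it covers the whole ring in $O(N/(Y^2v))=o(T_*)$ steps. There are $O(\ln N)$ values of $y$, so the remaining time is $O(T_*/M)+o(T_*)$. Now let $M\to\infty$.

The series in Eq. (4) follows by summation by parts. The mean follows by integrating $\mathbb E[1/(1+\Pi(s))]=(1-e^{-s})/s$ at $s=y^R$. ∎

Next we turn to the oscillations. We work in the regime $N\gg k\gg\ln N$ of Ref. [2].

**Theorem 2.** *Consider the rewired ring with fixed $r\ge2$ and $P\ge4$, and with $\ln N\ll k\le N^{o(1)}$. There is a constant $D=D(r)$ for which the following hold whp.*

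*(a) If $p\ll k^{-1-1/r}$, all neurons are recruited, but $\sigma=o(1)$.*

*(b) If $k^{-1-1/r}\ll p\le1-D/k$, all neurons are recruited and $T=o(N/k)$. For each $\varepsilon>0$, all but a fraction $\varepsilon$ are recruited within three consecutive steps. Consequently*

$$\sigma^2\ge\frac{P-3}{3P^2}-o(1).\tag{6}$$

*(c) If $(1-p)k\le D'$ for a constant $D'<1$, at most $k^2$ neurons ever fire.*

*Proof of (a).* Lemma 2 shows that all neurons are recruited. For $p=0$ the fronts have constant speed and the result is immediate, so let $p>0$. The hypothesis says that $kc^r\to0$. Call a neuron *intact* if it keeps all its lattice edges. This has probability at least $1-c\to1$.

The difficulty is that neurons helped by shortcuts might fire far ahead of a front. We first show that this rarely happens.

Put $\mu_0=0$ and $\mu_j=\lceil(N/c)k^{-1/j}\rceil$ for $1\le j\le r$. Then $\mu_r>N$ and $\Pr[h_i(\mu_j)\ge j]\sim1/(j!\,k)$. For $0\le j<r$, a *$j$-gate* is a run of $4K$ neurons with two properties:

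- Each of the middle $2K$ neurons has $h_i(\mu_{j+1})\le j$.
- Each outer block of $K$ neurons contains $r$ intact neurons with $h_i(\mu_j)\ge j$.

The conditions on $h$ have probability bounded away from zero and are independent for disjoint runs. The lattice is independent of $h$, so the selected neurons are whp intact.

Given $\eta>0$, we can therefore choose a constant $\ell$ such that a randomly placed block $E$ of $K$ neurons is *guarded* with probability at least $1-\eta$. This means that the zone within distance $\ell K$ of $E$ contains a $j$-gate on each side for every $j$, and contains no neuron that is stimulated or has $h_i(N)\ge r$. The last requirement fails with probability $O(\ell kc^r)+o(1)$.

Suppose the first neuron of a guarded block $E$ is recruited at time $s$. Choose $j$ with $\mu_j\le|A_{s-1}|<\mu_{j+1}$. Every neuron in the zone needs a lattice neighbour recruited earlier. Tracing these back gives a path that leaves the zone, and so meets the middle of a $j$-gate.

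The first neuron recruited in that middle part used at most $j$ shortcuts. It thus had $r-j$ lattice neighbours recruited by time $s-1$. They all lie in one outer block, because the middle has length $2K$. The $r$ selected neurons of that block are then recruited by time $s$. By Lemma 2, all of $E$ is recruited by time $s+s_0$, where $s_0$ depends only on $\eta$ and $r$.

Now fix a large integer $\Lambda$ and let $w=\lfloor K/\Lambda\rfloor$. At a uniformly random position, place cells $Q_0,\dots,Q_\Lambda$ of $w$ consecutive neurons, with left ends $K-w$ apart. Let $X$ be the arc they span. With probability at least $1-2\eta-o(1)$:

- The first and last $K$ neurons of $X$ form guarded blocks.
- No neuron of $X$ is stimulated or has $h_i(N)\ge r$.
- All but $o(K)$ neurons of $X$ are intact.

Let $s_-$ and $s_+$ be the first recruitment times in the two end blocks. Then

$$t_i=\min(s_-+a,\ s_++\Lambda-a)+O(s_0)\qquad(i\in Q_a).\tag{7}$$

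The lower bound holds because activity enters $X$ through an end block and moves at most $K$ per step. The upper bound follows from the preceding paragraph and Lemma 2(a).

Let $t_{a,n}$ be the $n$th smallest recruitment time in $Q_a$. Neurons in consecutive cells are within distance $K$ of each other. Once $r$ neurons of a cell are recruited, all intact neurons of the adjacent cells follow in one step. Hence $|t_{a+1,n}-t_{a,n}|\le1$ for $r\le n\le w-o(K)$.

By Eq. (7), this integer sequence stays within $O(s_0)$ of a function with slope first $+1$ and then $-1$. All but $O(s_0)$ of its increments must therefore equal that slope. So it takes each residue modulo $P$ a number of times equal to $\Lambda/P+O(s_0)$.

Summing over $n$ and averaging over the position of $X$ gives

$$\mathbb E|\rho_\phi-1/P|\le2\eta+O(s_0/\Lambda)+o(1).$$

Let $\Lambda\to\infty$, then $\eta\to0$, and use Eq. (1).

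*Proof of (b).* Fix $\varepsilon<1/4$, and let $t_0$ be the first time at which $|A_t|\ge\varepsilon N$.

Suppose first that $p\le1/2$. Then $c\gg\lambda_*$, and Theorem 1 gives $T=o(N/k)$. Each neuron has $h_i(\lceil\varepsilon N\rceil)\ge r$ independently, with a probability $\pi$ of order $\min(1,c^r)$. These neurons are recruited by time $t_0+1$. The number of them joined to a given neuron by kept lattice edges is binomial with mean $kq\pi\to\infty$. By Markov's inequality, all but $o(N)$ neurons are recruited by time $t_0+2$.

For $p>1/2$, use the second form of Lemma 1. Cut the ring into blocks of between $K/4$ and $K/2$ neurons. If $qk\ge D$ and $D$ is large, then $g_i(\lceil K/8\rceil)\ge r$ with probability at least $3/4$. Whp this holds for at least half of every block. A half-recruited block therefore makes its neighbours half-recruited in one step.

The stimulus contains a block, so level $BN/k$ is reached in $O(N/k^2)$ steps for any constant $B$. For large $B$, whp half of all neurons have $h_i\ge r$ at this level, and they are recruited in the next step. At level $\varepsilon N$, whp every neuron has $h_i\ge r$, because $k\gg\ln N$. Thus $T\le t_0+1=O(N/k^2)$.

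In both cases three phases carry a fraction at least $1-\varepsilon-o(1)$ of the neurons. The Cauchy-Schwarz inequality gives $\sum_\phi\rho_\phi^2\ge(1-\varepsilon)^2/3-o(1)$. Since $\varepsilon$ is arbitrary, Eq. (6) follows.

*Proof of (c).* Let $U$ be the set connected to the stimulus by kept lattice edges. Counting paths gives $\mathbb E|U|\le(K+1)/(1-D')$, so whp $|U|\le k^2$. Some neuron has $h_i(k^2)\ge2$ with probability at most $N(k^3/N)^2\to0$. By Eq. (2), $A_t$ never leaves $U$. ∎

Theorems 1 and 2 give the phase diagram in the $(k,p)$ plane. Put

$$p_1=k^{-1}(k^{r-1}N)^{-1/R},\qquad p_2=k^{-1-1/r}.$$

| Rewiring | Response time | Amplitude $\sigma$ |
|---|---|---|
| $p\ll p_1$ | $N/k$, as on the ring | vanishing |
| $p_1\ll p\ll p_2$ | $WT_*$ | vanishing |
| $p_2\ll p\le1-\varepsilon$ | $WT_*$ | order one |
| $1-\varepsilon<p\le1-D/k$ | $O(N/k^2)$ | order one |
| $(1-p)k\le D'<1$ | stimulus does not spread | vanishing |

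The path length already collapses at $p\sim1/(kN)$, while the clustering coefficient decays as $(1-p)^3$ [16,17]. For $1/(kN)\ll p\ll p_2$ the network is therefore a small world without macroscopic oscillations. Below $p_1$ it is not even faster than the ring. Conversely, Theorem 2(b) includes fast, coherent networks whose clustering tends to zero.

When the synapses are weaker, so that $r$ is a finite fraction of $k$, the oscillatory region shrinks to an interval bounded away from both ends.

**Theorem 3.** *Consider the rewired ring with $p$ fixed, $r/k\to\theta\in(0,1/2)$ and $\ln N\ll k\ll N$. Put $x_c=\min(1,\theta/p)$. If $p>1-2\theta$, whp only the stimulated neurons fire. If $p<1-2\theta$, then whp*

$$\frac{kT}{N}=\frac{1-p}{2p}\ln\frac{1-p-2\theta+2px_c}{1-p-2\theta}+o(1),\tag{8}$$

$$(1-x_c)^2\,\frac{P-2}{2P^2}-o(1)\le\sigma^2\le(1-x_c)^2\,\frac{P-1}{P^2}+o(1).\tag{9}$$

*At $p=0$, Eq. (8) is understood by continuity.*

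For $P\ge3$, oscillations thus occur for $\theta<p<1-2\theta$, an interval that is nonempty exactly when $\theta<1/3$. Its endpoints are the two thresholds of Ref. [12] in our variables. What we add is the time (8) and the amplitude (9).

*Proof.* Use the second form of Lemma 1 and put $x=|A_t|/N$. By Bernstein's inequality and a union bound, there is $\delta\to0$ such that whp, for all $i$ and $t$, the input minus $r$ differs from $qn_i+pkx-\theta k$ by at most $\delta k$. We may assume $\delta k\ge1$.

Initially $x=o(1)$, and $n_i\le K$ outside the stimulus. If $q<2\theta$, no further neuron is recruited.

Now let $q>2\theta$, fix a small $\eta>0$, and put $u(x)=1-2(\theta-px)/q$. For $x\le x_c-\eta$, this function is bounded away from 0 and 1. We show inductively that $A_t$ is an interval, apart from a zone of width $O(\delta k)$ at each end.

Let $e$ be the position that the right end would have if its gaps were closed by sliding recruited neurons to the left. An unrecruited neuron at $e+y$ has $n_i=K-y+O(1)$ for $y\le K-O(\delta k)$, and $n_i=O(\delta k)$ beyond. It is therefore recruited if $y<Ku(x)-O(\delta k)$, and is not if $y>Ku(x)+O(\delta k)$. The new zone has width at most $2\delta k/q+O(1)$, independently of the old one, so errors do not accumulate. The left end behaves in the same way.

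Hence $x$ increases by $(k/N)(u(x)+o(1))$ per step. It reaches $x_c-\eta$ at time

$$\frac Nk\left(\int_0^{x_c-\eta}\frac{dx}{u(x)}+o(1)\right).$$

Any $P$ consecutive increments agree up to a factor $1+o(1)$. The neurons recruited so far are thus evenly divided among the phases, up to $o(N)$.

The fronts keep a speed of at least $Ku(0)-O(\delta k)$. Within $O(\eta N/k)$ further steps, either all neurons are recruited or $x\ge x_c+\eta$. In the second case $pkx>\theta k+\delta k$, and all remaining neurons fire at the next step. Letting $\eta\to0$ and evaluating the integral gives Eq. (8).

Up to $O(\eta)$, a fraction $x_c$ of the neurons is spread evenly over the phases. The rest is divided between two consecutive phases, in proportions $\alpha$ and $1-\alpha$. Equation (1) gives

$$P\sigma^2=(1-x_c)^2\,[\alpha^2+(1-\alpha)^2-1/P]+O(\eta)+o(1),$$

which implies Eq. (9). ∎

Lastly, we examine how far the response time depends on the neuron model. Take any dynamics on the same graph in which an unstimulated neuron cannot fire sooner than $\Delta_-$ after its $r$th synapse is first activated. By induction, its first spike comes no earlier than $\Delta_-t_i$. If stimulated neurons fire at time zero and the others always fire within $\Delta_+$ of that activation, the spike comes no later than $\Delta_+t_i$. For constant positive $\Delta_\pm$, Theorem 1 therefore fixes the order of the response time.

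The lower bound applies to the Hodgkin-Huxley equations of Ref. [1], with transmitter released by presynaptic spikes and the network initially at rest. The rest state is linearly stable for the standard parameters. Hence there is $g_0>0$ such that a total synaptic conductance below $g_0$ keeps a neuron near rest. The fraction of bound receptors is at most one, so $r-1$ synapses of strength $g<g_0/(r-1)$ cannot trigger a spike.

For $\ln N\ll k\le N^{o(1)}$, all degrees are whp $O(k)$. The state variables are bounded, so $|\dot V_i|=O(k)$, and we may take $\Delta_-$ of order $1/k$. Every rewired ring can be coupled as a subgraph of the network with $q=1$ and $c=k$. Theorem 1 then shows that, for every $p$, these neurons whp need a time of at least $N^{1-1/R-o(1)}\ge N^{2/3-o(1)}$ for all to respond, however short the paths are.

In conclusion, we have proved that in a network of threshold neurons a fast response with coherent oscillations requires intermediate rewiring, as the simulations of Ref. [1] indicated, and we have located the boundaries of that regime. Speed and coherence have separate causes. The response accelerates as soon as one nucleus can form anywhere in the network. Oscillations require new activity to start within almost every neighbourhood. Neither condition is determined by path length and clustering.

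Our oscillation theorems assume slow synapses and a common period, and we have not proved them for Hodgkin-Huxley neurons. We also use a contiguous stimulus, whereas the preprint of Ref. [1] describes a scattered one. The crossovers at $p_1$ and $p_2$, the critical value of $(1-p)k$, and the robustness of the firing phases to noise remain open.
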